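\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\en}{\mathcal E}
\newcommand{\dom}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\large\bf A SHORT PROOF OF THE RESISTANCE CRITERIA FOR\\ CRITICAL EXPONENTS ON SELF-SIMILAR SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong and Lau identified the boundary values of the finite energy functions on the augmented tree of a self-similar set $K$ with a Besov space $\Lambda^{\alpha,\beta/2}_{2,2}$, $\beta>\alpha$, and they determined the critical exponents of these spaces by limiting resistances. We give a short, self-contained proof of their three main theorems. It needs no estimate of the Martin or Na\"im kernel, and a single variational formula takes the place of the network calculations. For p.c.f.\ sets, the density criterion becomes an equivalence, with no separation condition on the cells and no loss in the exponent.
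\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset\mathbb R^d$ be the self-similar set of contractive similitudes $\{S_i\}_{i=1}^N$, $N\ge2$, and assume throughout that the \emph{open set condition} (OSC) holds. Denote by $r$ the smallest contraction ratio, by $\alpha$ the Hausdorff dimension of $K$, and by $\nu$ the normalized $\alpha$-Hausdorff measure on $K$. For $\beta>0$, the Besov space $\dom_K^{(\beta)}=\Lambda^{\alpha,\beta/2}_{2,2}$ consists of the $u\in L^2(K,\nu)$ for which
\[
I[u]=\iint_{K\times K}\frac{|u(\xi)-u(\eta)|^2}{|\xi-\eta|^{\alpha+\beta}}\,d\nu(\xi)\,d\nu(\eta)
\]
is finite, and its norm is $\|u\|_{L^2}+I[u]^{1/2}$. These spaces shrink as $\beta$ grows. The transitions are marked by the \emph{critical exponents}
\begin{align*}
\beta_1^*&=\sup\{\beta:\ \dom_K^{(\beta)}\cap C(K)\text{ is dense in }C(K)\},\\
\beta_2^*&=\sup\{\beta:\ \dim\dom_K^{(\beta)}=\infty\},\\
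\beta_3^*&=\sup\{\beta:\ \dom_K^{(\beta)}\text{ contains a nonconstant function}\}.
\end{align*}
On the Sierpi\'nski gasket all three equal the walk dimension $\log5/\log2$ of Brownian motion (see \cite{Jo,GY}). In general they can differ; examples and related exponents are studied in \cite{KL,GL,KSS}.

\medskip

Kong, Lau and Wong \cite{KLW} approached these spaces through a random walk with return ratio $\lambda$ on Kaimanovich's augmented tree $X$ \cite{Ka}. From Ancona's theorem and Silverstein's boundary theory, they derived estimates of the Martin and Na\"im kernels. These show that the graph energy $\en_X$ induces on $K$ a form comparable to $I$, where $\lambda=r^\beta$. Building on this, Kong and Lau \cite{KL} proved a trace theorem and two criteria for the critical exponents, in the range
\begin{equation}\label{range}
0<\lambda<r^\alpha,\qquad\text{that is,}\qquad \beta=\log\lambda/\log r>\alpha .
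\end{equation}
Our purpose is to prove these three results directly. We assume \eqref{range} whenever $\lambda$ appears, and usually drop $\lambda$ and $\beta$ from the notation.

Let $\dom_X$ be the space of finite energy functions on $X$, and $\mathcal{HD}_X$ the subspace of harmonic ones. Write $\Tr f$ for the limit of $f$ along geodesic rays, and $H$ for the Poisson integral (precise definitions are in Sections 2 and 3).

\begin{theorem}\label{T1}
Every element of $\dom_K$ has a continuous version, and $\Tr(\dom_X)=\dom_K$. The map $\Tr:\mathcal{HD}_X\to\dom_K$ is an isomorphism of Banach spaces with inverse $H$. Moreover, the induced energy $\en_K[u]:=\en_X[Hu]$ satisfies
\begin{equation}\label{dirichlet}
\en_K[u]=\min\{\en_X[f]:\ f\in\dom_X,\ \Tr f=u\}\asymp I[u],\qquad u\in\dom_K .
\end{equation}
\end{theorem}

We extend $u$ by its cell averages, minimize the energy, and only afterwards recognize the minimizer as $Hu$. In this order no kernel estimate is needed. The comparison $\en_K\asymp I$ of \cite{KLW} and the embedding $\dom_K\subset C(K)$ of \cite{GHL}, which are inputs in \cite{KL}, come out of the proof. Averaging and telescoping are the standard tools for traces on hyperbolic fillings, and Lemma \ref{L:two} below adapts them to $X$. We refer to Bourdon and Pajot \cite{BP}, whose setting corresponds to $\beta=\alpha$, and to Bj\"orn, Bj\"orn and Shanmugalingam \cite{BBS}, whose setting corresponds to $\beta<2$. Related discretizations on the gasket are in \cite{Jo,Ya}.

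\medskip

Let $R^{(\lambda)}$ be the limiting resistance of \cite{KL} (see Section 4), and let $q_i$ be the fixed point of $S_i$, that is, the point coded by $i^\infty$. We interpret $\log0/\log r$ as $\infty$.

\begin{theorem}\label{T2}
The space $\dom_K$ reduces to the constants if and only if $R^{(\lambda)}(q_i,q_j)=0$ for all $i,j$. Furthermore:
\begin{itemize}
\item[(i)] $\max\{\alpha,\beta_3^*\}=\log\lambda_3^*/\log r$, where $\lambda_3^*$ is the supremum of the $\lambda\in(0,r^\alpha)$ for which all these resistances vanish, and $\lambda_3^*=0$ if there is no such $\lambda$;
\item[(ii)] if $K$ is connected and $\beta_3^*>\alpha$, then $\beta_2^*=\beta_3^*$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $K$ be post critically finite (p.c.f.) with boundary $V_0$. Then $\dom_K$ is dense in $C(K)$ if and only if
\begin{equation}\label{sep}
R^{(\lambda)}(p,q)>0\qquad\text{for all distinct }p,q\in V_0 .
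\end{equation}
Hence $\max\{\alpha,\beta_1^*\}=\log\lambda_1^*/\log r$, where $\lambda_1^*$ is the infimum of the $\lambda\in(0,r^\alpha)$ that satisfy \eqref{sep}, and $\lambda_1^*=r^\alpha$ if there is no such $\lambda$.
\end{theorem}

For $0<\lambda_k^*<r^\alpha$, these formulas give $\beta_k^*=\log\lambda_k^*/\log r$ ($k=1,3$), as in \cite[Theorems 5.4 and 5.9]{KL}. The density theorem in \cite{KL} assumes \eqref{sep} at some $\lambda-\varepsilon$, together with one of two conditions, (C) or (H), on the separation of cells. It follows from Theorem \ref{T3} applied at $\lambda-\varepsilon$, because the spaces are nested.

Two observations shorten the proofs of the criteria. First, the existence of the limiting resistance need not be established separately. One can compare the finite networks directly with a variational problem on $K$, and this makes the network reduction and the boundary estimate of \cite[Section 4]{KL} unnecessary. Second, $\dom_K$ is stable under composition with Lipschitz functions. A single function $u$ therefore supplies infinitely many independent functions $u^k$, as well as interpolating functions that are \emph{constant near} the points of $V_0$. The latter can be glued across cells without any estimate. This replaces \cite[Lemmas 5.5, 5.7 and 5.8]{KL}. The steps that we retain from \cite{KL} are credited where they occur, and are proved in full.

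\medskip

The paper is arranged as follows. Section 2 fixes the notation. Theorem \ref{T1} is proved in Section 3, the variational formula in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5. Section 6 contains two remarks.

\section{Preliminaries}

Let $\Sigma=\{1,\dots,N\}$, and let $r_i$ be the ratio of $S_i$. For a finite word $x=i_1\cdots i_k$, put $S_x=S_{i_1}\circ\cdots\circ S_{i_k}$, $r_x=r_{i_1}\cdots r_{i_k}$ and $K_x=S_x(K)$. The only result from fractal geometry that we use is the classical consequence of the OSC (see \cite{Hu} and \cite[Chapter 9]{Fa}) that $\sum_ir_i^\alpha=1$ and
\begin{equation}\label{meas}
\nu(S_xE)=r_x^\alpha\,\nu(E)\quad(E\subset K\text{ Borel}),\qquad \nu(B(\xi,t))\lesssim t^\alpha\quad(t>0).
\end{equation}
Constants in $\lesssim$ and $\asymp$ may depend on $K$ and on the network defined below, but never on a function, vertex, point or level.

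Three properties of the Besov spaces can be read off from the integral $I$:
\begin{itemize}
\item[(B1)] $\dom_K^{(\beta')}\subset\dom_K^{(\beta)}$ if $\beta<\beta'$.
\item[(B2)] If $u\in\dom_K$ and $\phi$ is Lipschitz on the range of $u$, then $\phi\circ u\in\dom_K$.
\item[(B3)] The part of $I[u]$ over $K_x\times K_x$ equals $r_x^{\alpha-\beta}I[u\circ S_x]$. In particular, $u\in\dom_K$ implies $u\circ S_x\in\dom_K$.
\end{itemize}

We next recall the network of \cite{KLW,KL}. Let $\J_0$ consist of the empty word $\vartheta$, and let
\[
\J_n=\{i_1\cdots i_k:\ r_{i_1\cdots i_k}\le r^n<r_{i_1\cdots i_{k-1}}\},\qquad X_n=\bigcup_{k\le n}\J_k,\qquad X=\bigcup_{n\ge0}\J_n .
\]
For $x\in\J_n$ we write $|x|=n$. We have $r^{n+1}<r_x\le r^n$. The cells $K_x$, $x\in\J_n$, cover $K$ and their measures $r_x^\alpha$ add up to $1$, so they overlap in null sets only.

Fix $\gamma>0$. For $n\ge1$, the \emph{edges of level $n$} join each $x\in\J_n$ to its prefix $x^-\in\J_{n-1}$ (vertical edges), and to every other $y\in\J_n$ with $\dist(K_x,K_y)\le\gamma r^n$ (horizontal edges). The resulting graph is the \emph{augmented tree}. It has bounded degree by \eqref{meas}, since the cells of the neighbors of $x\in\J_n$ have measure $\asymp r^{\alpha n}$ and lie in a ball of radius $\lesssim r^n$. The symmetric conductances are
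\[
c(x,x^-)=r_x^\alpha\lambda^{-|x|},\qquad c(x,y)\asymp r_x^\alpha\lambda^{-|x|}\ \text{ on horizontal edges}.
\]
Thus an edge of level $n$ has conductance $\asymp\tau^{-n}$, where
\[
\tau=\lambda/r^\alpha<1 .
\]
Let $e_n(f)$ be the sum of $c(x,y)(f(x)-f(y))^2$ over the edges of level $n$, with $e_0=0$. Set
\[
\en_n[f]=\sum_{k\le n}e_k(f),\qquad \en_X[f]=\sum_{k\ge1}e_k(f),\qquad \dom_X=\{f:\ \en_X[f]<\infty\}.
\]
We equip $\dom_X$ with the norm $\|f\|_\vartheta^2=f(\vartheta)^2+\en_X[f]$; the norm used in \cite{KL} is equivalent (see \eqref{norms}).

A \emph{$\kappa$-sequence} selects for each $\xi\in K$ a geodesic ray to $\xi$, that is, vertices $\kappa_n\xi\in\J_n$ with $(\kappa_{n+1}\xi)^-=\kappa_n\xi$ and $\xi\in K_{\kappa_n\xi}$. We fix one.

The \emph{$\lambda$-natural random walk} $(Z_k)$ moves from $x$ to a neighbor $y$ with probability proportional to $c(x,y)$. A function $h$ is \emph{harmonic} if $\sum_{y\sim x}c(x,y)(h(x)-h(y))=0$ for all $x$. The walk is known to converge to $K$ \cite{KLW}; we include a direct argument. Choose a point $p_x\in K_x$ for each $x\in X$.

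\begin{lemma}\label{L:walk}
From any starting vertex, almost surely $|Z_k|\to\infty$ and $p_{Z_k}$ converges to a point $Z_\infty\in K$.
\end{lemma}

\begin{proof}
The edges from $x$ to its children have total conductance $r_x^\alpha\lambda^{-|x|-1}$. So the walk moves to a child with probability $b(x)\ge b_0>0$, by bounded degree, and to the parent with probability $\lambda b(x)$ (or $0$ at the root). Hence $|Z_k|$ has drift at least $(1-\lambda)b_0$. The strong law for martingales with bounded increments gives $\liminf|Z_k|/k>0$. Therefore the steps $|p_{Z_{k+1}}-p_{Z_k}|\lesssim r^{|Z_k|}$ are summable.
\end{proof}

The \emph{Poisson integral} of $u\in C(K)$ is $Hu(x)=\mathbb E_x\,u(Z_\infty)$. This is the operator $H$ of \cite{KLW,KL}, where the law of $Z_\infty$ is written in terms of the Martin kernel.

\section{Traces and harmonic extensions}

On an edge $\{x,y\}$ of level $k$ we have $|f(x)-f(y)|\lesssim\tau^{k/2}e_k(f)^{1/2}$. Summing along a ray, as in \cite[Lemma 3.3]{KL}, we get for every function $f$ on $X_m$
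\begin{equation}\label{ray}
|f(\kappa_m\xi)-f(\kappa_n\xi)|\lesssim\tau^{n/2}\,\en_m[f]^{1/2},\qquad 0\le n\le m,\ \ \xi\in K .
\end{equation}
Hence for $f\in\dom_X$, the functions $f\circ\kappa_n$ converge uniformly on $K$. Their limit is the \emph{trace} $\Tr f$.

\begin{lemma}\label{L:trace}
For $f\in\dom_X$, the trace is continuous and does not depend on the $\kappa$-sequence. Moreover,
\begin{equation}\label{key}
|f(x)-\Tr f(\xi)|\lesssim\tau^{|x|/2}\,\en_X[f]^{1/2}\qquad\text{whenever }\dist(\xi,K_x)\le\gamma r^{|x|}.
\end{equation}
\end{lemma}

\begin{proof}
Such a vertex $x\in\J_n$ is equal or horizontally adjacent to $\kappa_n\xi$. So \eqref{key} follows from \eqref{ray} and the bound on one edge. Letting $x$ run along any other ray to $\xi$ gives the independence. If $|\xi-\eta|\le\gamma r^n$, then \eqref{key} applies with $x=\kappa_n\xi$ to both $\xi$ and $\eta$, which gives the continuity.
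\end{proof}

By \eqref{key}, we have $\sup_X|f|\lesssim\|f\|_\vartheta$. It follows, with Fatou's lemma, that $\dom_X$ is a Hilbert space. Also $\mathcal{HD}_X$ is closed in it, and $\Tr:\dom_X\to C(K)$ is bounded. Since $\#\J_n\asymp r^{-\alpha n}$, for each fixed $w\in(0,r^\alpha)$ we obtain
\begin{equation}\label{norms}
\|f\|_\vartheta^2\asymp\en_X[f]+\sum_{x\in X}w^{|x|}f(x)^2 ,
\end{equation}
and the right side is the squared norm of \cite{KL}.

For $u\in L^2(K,\nu)$, let $Au(x)$ be the $\nu$-average of $u$ over $K_x$.

\begin{lemma}\label{L:two}
{\rm(i)} If $u\in\dom_K$, then $\en_X[Au]\lesssim I[u]$, and $\Tr Au=u$ a.e.

{\rm(ii)} If $f\in\dom_X$, then $I[\Tr f]\lesssim\en_X[f]$.
\end{lemma}

\begin{proof}
Given $a>0$, put $U_0=K\times K$ and $U_n=\{(\xi,\eta)\in K\times K:|\xi-\eta|\le ar^n\}$ for $n\ge1$. Since $r^{\alpha+\beta}=r^\alpha\lambda$, summation of a geometric series yields
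\begin{equation}\label{scales}
I[u]\asymp\sum_{n\ge0}(r^\alpha\lambda)^{-n}\iint_{U_n}|u(\xi)-u(\eta)|^2\,d\nu\,d\nu ,
\end{equation}
with constants that depend on $a$.

(i) Take $a=\gamma+2\diam(K)/r$. For an edge $\{x,y\}$ of level $n$, we have $K_x\times K_y\subset U_n$, and Jensen's inequality gives
\[
c(x,y)\,|Au(x)-Au(y)|^2\lesssim\tau^{-n}r^{-2\alpha n}\iint_{K_x\times K_y}|u(\xi)-u(\eta)|^2\,d\nu\,d\nu .
\]
Here $\tau^{-n}r^{-2\alpha n}=(r^\alpha\lambda)^{-n}$. The products $K_x\times K_y$ belonging to the edges of level $n$ have bounded overlap almost everywhere. Summing and using \eqref{scales}, we get $\en_X[Au]\lesssim I[u]$. The functions $Au\circ\kappa_n$ are the conditional expectations of $u$ on partitions whose mesh tends to $0$, so they converge to $u$ in $L^2$. They also converge uniformly to $\Tr Au$.

(ii) Take $a=\gamma$, and write $u=\Tr f$, $f_n=f\circ\kappa_n$, $e_n=e_n(f)$. For $(\xi,\eta)\in U_n$, the vertices $\kappa_n\xi$ and $\kappa_n\eta$ are equal or adjacent. Hence
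\[
\iint_{U_n}|f_n(\xi)-f_n(\eta)|^2\,d\nu\,d\nu\lesssim r^{2\alpha n}\tau^ne_n=(r^\alpha\lambda)^ne_n .
\]
The sections of $U_n$ have measure $\lesssim r^{\alpha n}$. Substituting $u=f_n+(u-f_n)$ in the $n$-th term of \eqref{scales}, we obtain
\[
I[u]\lesssim\sum_{n\ge0}e_n+\sum_{n\ge0}\lambda^{-n}\|u-f_n\|_{L^2}^2 .
\]
Now $\|f_k-f_{k-1}\|_{L^2}^2=\sum_{x\in\J_k}r_x^\alpha(f(x)-f(x^-))^2\le\lambda^ke_k$, so that
\[
\lambda^{-n/2}\|u-f_n\|_{L^2}\le\sum_{j\ge1}\lambda^{j/2}e_{n+j}^{1/2}.
\]
By Minkowski's inequality, the $\ell^2$-norm in $n$ of the right side is at most $\sum_{j\ge1}\lambda^{j/2}\en_X[f]^{1/2}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{L:trace} and \ref{L:two} show that each $u\in\dom_K$ has a continuous version, which we use from now on, and that $\Tr(\dom_X)=\dom_K$.

Let $h\in\mathcal{HD}_X$. Then $h(Z_k)$ is a bounded martingale. By \eqref{key} with $\xi=p_{Z_k}$, Lemma \ref{L:walk} and the continuity of $\Tr h$, it converges almost surely to $\Tr h(Z_\infty)$. Taking expectations, we have
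\begin{equation}\label{rep}
h=H\Tr h,\qquad h\in\mathcal{HD}_X .
\end{equation}

Now let $u\in\dom_K$. The subspace $\mathcal N=\ker\Tr$ is closed, and $\en_X[g]\asymp\|g\|_\vartheta^2$ on $\mathcal N$ by \eqref{key} with $x=\vartheta$. By the Riesz representation theorem, there is $h\in Au+\mathcal N$ that is $\en_X$-orthogonal to $\mathcal N$. This $h$ minimizes the energy among the functions with trace $u$. It is harmonic, because $\mathcal N$ contains the indicator function of every vertex. By \eqref{rep}, $h=Hu$. Hence $H:\dom_K\to\mathcal{HD}_X$ and $\Tr$ are mutually inverse, and Lemma \ref{L:two} gives
\[
I[u]\lesssim\en_X[Hu]\le\en_X[Au]\lesssim I[u].
\]
This proves \eqref{dirichlet}. Finally, $\|u-Hu(\vartheta)\|_{L^2}\lesssim\en_X[Hu]^{1/2}$ by \eqref{key}. Therefore $\|Hu\|_\vartheta\asymp\|u\|_{L^2}+I[u]^{1/2}$.
\end{proof}

\section{Limiting resistances}

For nonempty sets $\Phi,\Psi\subset K$, the \emph{level-$n$ resistance} is defined by
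\begin{equation}\label{Rn}
R_n(\Phi,\Psi)^{-1}=\inf\{\en_n[g]:\ g:X_n\to\mathbb R,\ \ g=1\text{ on }\kappa_n\Phi,\ \ g=0\text{ on }\kappa_n\Psi\}.
\end{equation}
In this section $\inf\emptyset=\infty$ and $1/\infty=0$. Truncation to $[0,1]$ does not increase the energy, so a finite infimum is attained by a function with values in $[0,1]$.

The next theorem gives the existence of the limit and its value at the same time; compare \cite[Theorems 4.2 and 5.1]{KL}. The diagonal argument in its second half is taken from the latter.

\begin{theorem}\label{T:res}
The \emph{limiting resistance} $R(\Phi,\Psi)=\lim_nR_n(\Phi,\Psi)$ exists, and
\begin{equation}\label{var}
R(\Phi,\Psi)^{-1}=\inf\{\en_K[u]:\ u\in\dom_K,\ \ u=1\text{ on }\Phi,\ \ u=0\text{ on }\Psi\}.
\end{equation}
In particular, it does not depend on the $\kappa$-sequence.
\end{theorem}

\begin{proof}
Denote the right side of \eqref{var} by $M$. By \eqref{key} with $x=\vartheta$, we have $M>0$.

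Let $u$ be admissible in \eqref{var}, and put $f=Hu$. Then $\varepsilon_n=\|f\circ\kappa_n-u\|_\infty\to0$. For large $n$, the truncation of $(f-\varepsilon_n)/(1-2\varepsilon_n)$ to $[0,1]$ is admissible in \eqref{Rn}. So $R_n^{-1}\le(1-2\varepsilon_n)^{-2}\en_K[u]$, and $\limsup R_n^{-1}\le M$.

Conversely, suppose that $L=\liminf R_n^{-1}$ is finite. Choose minimizers $g_m:X_m\to[0,1]$ along a subsequence on which $\en_m[g_m]\to L$ and $g_m$ converges pointwise to a function $f$ on $X$. For each $n$ we have $\en_n[f]=\lim_m\en_n[g_m]\le L$, and hence $\en_X[f]\le L$. If $\xi\in\Phi$, then $g_m(\kappa_m\xi)=1$. Applying \eqref{ray} to $g_m$ and letting $m\to\infty$, we get
\[
|1-f(\kappa_n\xi)|\lesssim\tau^{n/2}L^{1/2}.
\]
Thus $\Tr f=1$ on $\Phi$, and in the same way $\Tr f=0$ on $\Psi$. By Theorem \ref{T1}, $\Tr f$ is admissible in \eqref{var} and $M\le\en_K[\Tr f]\le L$.
\end{proof}

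Since $\dom_K$ is a vector space containing the constants, we obtain at once:

\begin{corollary}\label{C:sep}
For $\xi,\eta\in K$, we have $R(\xi,\eta)>0$ if and only if $u(\xi)\ne u(\eta)$ for some $u\in\dom_K$.
\end{corollary}

\section{The critical exponents}

The first assertion of Theorem \ref{T2} is now proved by the self-similarity argument of \cite[Theorem 5.4]{KL}. For (ii) we use instead the closure property (B2); such properties are also the starting point in \cite{KSS}, where finite dimensional Besov spaces are described in general.

\begin{proof}[Proof of Theorem \ref{T2}]
If $\dom_K$ contains only constants, then $R$ vanishes on all pairs of points by Corollary \ref{C:sep}. Conversely, assume that $R(q_i,q_j)=0$ for all $i,j$, and let $u\in\dom_K$. For every finite word $x$, (B3) and Corollary \ref{C:sep} show that $u\circ S_x$ takes a single value $a_x$ on $\{q_1,\dots,q_N\}$. As $S_{xi}(q_i)=S_x(q_i)$, we have $a_{xi}=a_x$. So $u=a_\vartheta$ at all the points $S_x(q_i)$. These points are dense and $u$ is continuous, hence $u$ is constant.

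Statement (i) follows from this and (B1), since $\lambda\mapsto\log\lambda/\log r$ is a decreasing bijection of $(0,r^\alpha)$ onto $(\alpha,\infty)$.

For (ii), let $\alpha<\beta<\beta_3^*$ and take a nonconstant $u\in\dom_K^{(\beta)}$. As $K$ is connected, $u(K)$ is a nondegenerate compact interval. Thus $1,u,u^2,\dots$ are linearly independent, and they belong to $\dom_K^{(\beta)}$ by (B2). Hence $\beta_2^*\ge\beta_3^*$. The reverse inequality is obvious.
\end{proof}

We turn to p.c.f.\ sets \cite{Ki}. Let $\pi:\Sigma^\infty\to K$ be the coding map, let $\sigma$ be the shift, and put
\[
\mathcal C=\pi^{-1}\Big(\bigcup_{i\ne j}K_i\cap K_j\Big),\qquad\mathcal P=\bigcup_{k\ge1}\sigma^k(\mathcal C),\qquad V_0=\pi(\mathcal P).
\]
The p.c.f.\ condition means that $\mathcal P$ is finite. We need the standard inclusion
\begin{equation}\label{pcf}
K_x\cap K_y\subset S_x(V_0)\qquad\text{for distinct }x,y\in\Sigma^n .
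\end{equation}
To check it, write $x=zx'$ and $y=zy'$, where $x'$ and $y'$ begin with different letters. If $\pi(x\omega)\in K_y$, then $\pi(x'\omega)\in K_{x'}\cap K_{y'}$. So $x'\omega\in\mathcal C$ and $\omega\in\mathcal P$.

As in \cite[Theorem 5.9]{KL} and \cite[Proposition 2.6]{GL}, we approximate a continuous function cell by cell. The difference is that our pieces are flat near the junction points.

\begin{proof}[Proof of Theorem \ref{T3}]
A dense subspace of $C(K)$ separates points, so \eqref{sep} is necessary by Corollary \ref{C:sep}.

Assume \eqref{sep}. For distinct $p,q\in V_0$, the subspace $\{u\in\dom_K:u(p)=u(q)\}$ is proper. Finitely many proper subspaces cannot cover a real vector space, so some $h\in\dom_K$ is injective on $V_0$.

Let $g\in C(K)$ and $\varepsilon>0$. Choose $n$ so that $g$ oscillates by at most $\varepsilon$ on each $K_x$, $x\in\Sigma^n$. For each such $x$, take a Lipschitz function
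\[
\phi_x:\mathbb R\to\big[\min\nolimits_{K_x}g,\ \max\nolimits_{K_x}g\big]
\]
that equals the constant $g(S_xp)$ in a neighborhood of $h(p)$, for every $p\in V_0$. Define
\[
u=\phi_x\circ h\circ S_x^{-1}\quad\text{on }K_x .
\]
If $\zeta\in K_x\cap K_y$ with $x\ne y$, then by \eqref{pcf} the pieces on $K_x$ and $K_y$ are both identically $g(\zeta)$ near $\zeta$. Hence $u$ is well defined and continuous, and $\|u-g\|_\infty\le\varepsilon$.

It remains to see that $I[u]<\infty$. The integral over $K_x\times K_x$ is finite by (B2) and (B3). For $x\ne y$, the difference $u(\xi)-u(\eta)$ vanishes on a relatively open subset of $K_x\times K_y$ that contains all its diagonal points $(\zeta,\zeta)$. On the compact complement, $|\xi-\eta|$ is bounded away from $0$. So the integrand is bounded on $K_x\times K_y$. Therefore $u\in\dom_K$, and $\dom_K$ is dense in $C(K)$.

The formula for $\beta_1^*$ follows from this equivalence and (B1).
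\end{proof}

\section{Remarks}

We have taken the Besov space as the definition of $\dom_K$. In \cite{KL} it is also described as $\{u\in L^2(K,\nu):Hu\in\dom_X\}$. This description makes sense because $\nu$ is the law of $Z_\infty$ for the walk started at $\vartheta$ \cite[Theorem 1.3]{KLW}. Given that fact, Theorem \ref{T1} shows that the two spaces agree. Indeed, suppose $u\in L^2$ and $Hu\in\dom_X$. Then $Hu(Z_k)$ converges almost surely to $u(Z_\infty)$ by L\'evy's theorem, and to $\Tr Hu(Z_\infty)$ as in the proof of \eqref{rep}. So $u=\Tr Hu$ a.e., and $I[u]<\infty$.

\medskip

The restriction $\lambda<r^\alpha$ enters through the summability of $\tau^{n/2}$ in \eqref{ray}. The two estimates in Lemma \ref{L:two} hold for all $\lambda\in(0,1)$, by the same proof, if the trace is understood as an $L^2$-limit. The resistance criteria, however, rely on values at individual points. Finding their counterparts for $\beta\le\alpha$ is a question raised in \cite[Section 7]{KL}, and it is not addressed here.

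\end{document}
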